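\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Dstar}{\mathcal D^*(\phi;X)}
\newcommand{\sumd}{\sideset{}{^*}\sum_{d\text{ odd}} w\Big(\frac dX\Big)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\title[A short proof of the transition]{Low-lying zeros of quadratic Dirichlet $L$-functions:\\ A short proof of the transition in the Ratios Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming GRH and the Ratios Conjecture, Fiorilli, Parks and S\"odergren determined the $1$-level density of quadratic Dirichlet $L$-functions up to $O((\log X)^{-2})$, and found that its first lower order term changes when the support of the Fourier transform of the test function reaches $1$. We give a short proof of their theorem. A positivity argument reduces it to a first order expansion of the averaged logarithmic derivative near the central point, and every term of the density is read off from that expansion by Fourier inversion. The Ratios Conjecture is needed only for small shifts and with a logarithmic error term.
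\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros near $s=\frac12$ of the $L$-functions
\[
L(s,\chi_{8d}),\qquad \chi_{8d}:=\Big(\frac{8d}{\cdot}\Big),\qquad d\in\mathbb Z\text{ odd and squarefree}.
\]
\"Ozl\"uk and Snyder \cite{OS} studied low-lying zeros of quadratic $L$-functions under the Generalized Riemann Hypothesis (GRH). Conrey and Snaith \cite{CS} derived a precise prediction for their density from the Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}, and Miller \cite{Mi} examined its lower order terms. Fiorilli, Parks and S\"odergren \cite{FPS2} made the prediction explicit enough to exhibit a transition in these terms. Our aim is a simpler proof of their main theorem.

We first fix the notation. Let $w\geq0$ be an even Schwartz function, not identically zero. For large $X$, put
\[
L:=\log\Big(\frac X{2\pi e}\Big),\qquad W^*(X):=\sumd,\qquad \av{a_d}:=\frac1{W^*(X)}\sumd a_d,
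\]
where the starred sums run over squarefree $d$ of both signs. Write the nontrivial zeros of $L(s,\chi_{8d})$, with multiplicity, as $\frac12+i\gamma_{8d}$. The $1$-level density attached to an even Schwartz function $\phi$ is
\[
\Dstar:=\bigg\langle\sum_{\gamma_{8d}}\phi\Big(\frac{L\gamma_{8d}}{2\pi}\Big)\bigg\rangle .
\]
We set $\widehat\phi(u):=\int_\R\phi(x)e^{-2\pi iux}dx$ and $\sigma:=\sup(\operatorname{supp}\widehat\phi)$. Implied constants may depend on $w$ and $\phi$.

Katz and Sarnak \cite{KS} predict that $\Dstar$ tends to $\widehat\phi(0)-\frac12\int_{-1}^1\widehat\phi(u)\,du$, an expression whose form changes at $\sigma=1$. Rudnick \cite{Rud} found a corresponding change in the next term over function fields, and it was found for the present family in \cite{FPS1}, under GRH and for $\sigma<2$. To describe it, let $\gamma$ be Euler's constant, let $\mathcal Mw$ be the Mellin transform of $w$, and define
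\begin{gather*}
m_w:=\frac{\mathcal Mw'(1)}{\mathcal Mw(1)}=\frac2{\widehat w(0)}\int_0^\infty w(x)\log x\,dx,\\
B:=\log\big(2e^{1-\gamma}\big)+m_w,\qquad C:=-\log\big(2^{\frac73}e^{1+\gamma}\big)+2\frac{\zeta'(2)}{\zeta(2)}-m_w.
\end{gather*}
The following is \cite[Theorem 1.4]{FPS2}.

\begin{theorem}\label{main}
Suppose that GRH and Conjecture \ref{ratios} hold. Then, for every even Schwartz function $\phi$ with $\widehat\phi$ compactly supported,
\begin{equation}\label{formula}
\begin{split}
\Dstar={}&\widehat\phi(0)+\int_1^\infty\widehat\phi(u)\,du+\frac{B\widehat\phi(0)}L
+\frac1L\int_0^\infty\frac{e^{-x/2}+e^{-3x/2}}{1-e^{-2x}}\Big(\widehat\phi(0)-\widehat\phi\Big(\frac xL\Big)\Big)dx\\
&-\frac2L\sum_{\substack{p>2\\ j\geq1}}\frac{\log p}{p^j}\Big(1+\frac1p\Big)^{-1}\widehat\phi\Big(\frac{2j\log p}L\Big)+\frac{C\widehat\phi(1)}L+O(L^{-2}).
\end{split}
\end{equation}
Hence, when $\sigma<2$, it matches the formula obtained from GRH alone in \cite[Theorem 1.1]{FPS2} to within $O(L^{-2})$.
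\end{theorem}

The last assertion is a comparison of two statements. The formula in \cite[Theorem 1.1]{FPS2} consists of the first five terms of \eqref{formula}, a term $J(X)=C\widehat\phi(1)/L+O(L^{-2})$, and a power saving error. That separate theorem is not reproved here, and our proof of \eqref{formula} uses no result of \cite{FPS1} or \cite{FPS2}.

The proof in \cite{FPS2} begins with an integral formula for $\Dstar$, which requires the Ratios Conjecture up to height $X^{1-\varepsilon}$ and bounds for both of its sides beyond that height. Five lemmas then evaluate the parts of the integral. For the part responsible for the transition, the authors use a Mellin integral estimated by subconvexity, the closed form of an Euler product, an indented contour in three pieces, a half residue and Plancherel's identity. The analogous results of Waxman \cite{W} and of Gao and Zhao \cite{GZ} for Hecke $L$-functions also proceed by deriving such an integral formula and evaluating its parts.

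We work instead with one function on one line. Let $F(s)$ be the normalized average of the logarithmic derivatives of the \emph{completed} $L$-functions at $\frac12+\frac sL$, where $\Re(s)=1$. Three observations shorten the argument.
\begin{enumerate}
\item $F(1)$ is a sum of positive terms over the zeros, and it controls $F$ on the whole line. So it is enough to understand $F(s)$ for $|s|\leq L/10$, and no estimate for $\zeta$, $\Gamma$ or $L'/L$ at large height has to be imported.
\item A single linear functional sends $F$ to $\Dstar$ and $e^{-us}$ to $\widehat\phi(u)$. It evaluates every term, and no contour is moved. The transition is the image of $e^{-s}(1/s+C/L)$.
\item The Euler product in the Ratios Conjecture equals $1$ on the diagonal. Therefore the derivative that produces the prime sum in \eqref{formula} also produces the arithmetic part of $C$.
\end{enumerate}

\begin{remark}
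The proof uses \eqref{RC} only for $\Re(\beta)=1/L$, $|\beta|\leq\frac1{10}$ and $|\alpha-\beta|\leq1/(2L)$, and only with the error term $O(L^{-2})$. Theorem \ref{main} therefore holds under GRH and this weaker hypothesis. The integral formula with a power saving error, \cite[Theorem 1.3]{FPS2}, is bypassed and is not recovered.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The differentiation of the Ratios Conjecture in \eqref{derivative} is due to Conrey and Snaith \cite[Theorem 2.7]{CS}. The Dirichlet series \eqref{P}, and the use of a Taylor expansion in the dual term, are as in \cite[Section 4]{FPS2}. Bounding sums over zeros by a positive sum at distance $1/\log X$ from the critical line is a device of Selberg (see \cite[\S14.21]{T}), and Goldston, Gonek and Montgomery \cite{GGM} relate averages of $\zeta'/\zeta$ at that distance to statistics of zeros. Cowan \cite{Co} applies Perron's formula to the averaged logarithmic derivative in his study of murmurations.
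\end{remark}

\section{The $1$-level density as an integral over one line}

We assume GRH from now on. Let $\mathfrak a=0$ if $d>0$ and $\mathfrak a=1$ if $d<0$, and set
\[
G_d(r):=\Big(\frac{8|d|}\pi\Big)^{r/2}\Gamma\Big(\frac14+\frac{\mathfrak a+r}2\Big),\qquad \Lambda_d(r):=G_d(r)L\big(\tfrac12+r,\chi_{8d}\big).
\]
Then $\Lambda_d$ is an even entire function of order $1$ whose zeros are the numbers $i\gamma_{8d}$ (see \cite[\S\S9, 12]{D}). By Hadamard's theorem it is a constant times $r^k\prod_{\gamma_{8d}>0}(1+r^2/\gamma_{8d}^2)$, where $k$ is its order of vanishing at $0$. Thus, for $\Re(s)=1$,
\begin{equation}\label{F}
F(s):=\frac2L\av{\frac{\Lambda_d'}{\Lambda_d}\Big(\frac sL\Big)}=\bigg\langle\sum_{\gamma_{8d}}\frac{2s}{s^2+(L\gamma_{8d})^2}\bigg\rangle .
\end{equation}

Next, define
\[
\Phi(s):=\int_\R\widehat\phi(u)e^{us}\,du,\qquad T(f):=\frac1{2\pi}\int_\R f(1+it)\Phi(1+it)\,dt .
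\]
The function $t\mapsto\Phi(1+it)$ is Schwartz and does not depend on $X$. Fourier inversion for $\widehat\phi(u)e^u$ says that
\begin{equation}\label{inversion}
T(e^{-us})=\widehat\phi(u)\qquad(u\in\R).
\end{equation}
By Fubini's theorem, \eqref{inversion} may be applied under any sum or integral over $u$ that converges absolutely at $s=1$.

\begin{lemma}\label{positivity}
Suppose that $F(1)<\infty$. Then $|F(s)|\leq4|s|^3F(1)$ for $\Re(s)=1$, and $\Dstar=T(F)$.
\end{lemma}

\begin{proof}
Let $x\in\R$. As $|s|$ and $|s\pm ix|$ are at least $1$, we have $|1\pm ix|\leq|s\pm ix|+|s|\leq2|s||s\pm ix|$. Multiplying the inequalities for the two signs gives
\[
\Big|\frac{2s}{s^2+x^2}\Big|\leq4|s|^3\frac2{1+x^2}.
\]
This proves the bound, and shows that $T$ may be applied to \eqref{F} term by term. By \eqref{inversion},
\[
T\Big(\frac{2s}{s^2+x^2}\Big)=T\Big(2\int_0^\infty e^{-us}\cos(ux)\,du\Big)=2\int_0^\infty\widehat\phi(u)\cos(ux)\,du=\phi\Big(\frac x{2\pi}\Big).
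\]
Taking $x=L\gamma_{8d}$ yields $T(F)=\Dstar$.
\end{proof}

\section{The prediction of the Ratios Conjecture}

\subsection{The conjecture}

Put $X_d(\frac12+\alpha):=G_d(-\alpha)/G_d(\alpha)$ and
\[
A(\alpha,\beta):=\frac{2^{1+\alpha+\beta}-2^{\beta-\alpha}}{2^{1+\alpha+\beta}-1}\prod_{p>2}\Big(1-\frac1{p^{1+\alpha+\beta}}\Big)^{-1}\Big(1-\frac1{(p+1)p^{1+2\alpha}}-\frac1{(p+1)p^{\alpha+\beta}}\Big).
\]
Our hypothesis is \cite[Conjecture 3.1]{FPS2}.

\begin{conjecture}\label{ratios}
For each $\varepsilon>0$, uniformly for $|\Re(\alpha)|<\frac14$, $\frac1{\log X}\ll\Re(\beta)<\frac14$ and $\Im(\alpha),\Im(\beta)\ll X^{1-\varepsilon}$,
\begin{multline}\label{RC}
\av{\frac{L(\frac12+\alpha,\chi_{8d})}{L(\frac12+\beta,\chi_{8d})}}=\frac{\zeta(1+2\alpha)}{\zeta(1+\alpha+\beta)}A(\alpha,\beta)\\
+\av{X_d\big(\tfrac12+\alpha\big)}\frac{\zeta(1-2\alpha)}{\zeta(1-\alpha+\beta)}A(-\alpha,\beta)+O_\varepsilon\big(X^{-\frac12+\varepsilon}\big).
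\end{multline}
\end{conjecture}

Writing each factor of $A$ over the denominator $p^{1+\alpha+\beta}-1$, we get
\[
A(\alpha,\beta)=\prod_p\Big(1+\delta_p\frac{1-p^{\beta-\alpha}}{p^{1+\alpha+\beta}-1}\Big),\qquad \delta_2:=1,\quad\delta_p:=\frac1{p+1}\ \ (p>2).
\]
For $|\Re(\alpha)|,|\Re(\beta)|<\frac14$ the factors are $1+O(p^{-3/2})$, so $A$ is holomorphic there. With subscripts denoting partial derivatives, this form shows that
\begin{equation}\label{diagonal}
A(r,r)=1,\qquad A_\alpha(r,r)=-A_\beta(r,r)=\sum_p\frac{\delta_p\log p}{p^{1+2r}-1}.
\end{equation}
In particular, for $0<\Re(r)<\frac14$,
\begin{equation}\label{P}
P(r):=-\frac{\zeta'}\zeta(1+2r)-A_\alpha(r,r)=\sum_p\frac{(1-\delta_p)\log p}{p^{1+2r}-1}=\sum_{\substack{p>2\\ j\geq1}}\frac{\log p}{p^j}\Big(1+\frac1p\Big)^{-1}p^{-2jr}.
\end{equation}

\subsection{The prediction for the logarithmic derivative}

\begin{lemma}\label{logder}
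Assume Conjecture \ref{ratios}. If $\Re(r)=1/L$ and $|r|\leq\frac1{10}$, then
\[
2\av{\frac{L'}L\big(\tfrac12+r,\chi_{8d}\big)}=-2P(r)+\frac{\av{X_d(\frac12+r)}}r\Big(1+(B+C)r+O(|r|^2)\Big)+O(L^{-1}).
\]
\end{lemma}

\begin{proof}
Take $\beta=r$ in \eqref{RC} and let $\alpha$ range over the disc $|\alpha-r|\leq1/(2L)$, on which both main terms are holomorphic. Under GRH, $L(z,\chi_{8d})^{\pm1}\ll_K|d|$ on each compact subset $K$ of $\Re(z)>\frac12$ (a weak form of \cite[Theorem 5.19]{IK}). So for each $X$ the series on the left converges uniformly on the disc, and may be differentiated term by term. The error term is $O(L^{-2})$, and by Cauchy's inequality its derivative at $\alpha=r$ is $O(L^{-1})$. At that point $1/\zeta(1-\alpha+r)$ vanishes and has derivative $-1$. Hence, by \eqref{diagonal} and \eqref{P},
\begin{equation}\label{derivative}
\av{\frac{L'}L\big(\tfrac12+r,\chi_{8d}\big)}=-P(r)-\av{X_d\big(\tfrac12+r\big)}\zeta(1-2r)A(-r,r)+O(L^{-1}).
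\end{equation}
The Laurent expansion of $\zeta$ at $1$ and \eqref{diagonal} give
\[
-2r\zeta(1-2r)A(-r,r)=1-2\big(\gamma+A_\alpha(0,0)\big)r+O(|r|^2),
\]
where
\[
A_\alpha(0,0)=\log2+\sum_{p>2}\frac{\log p}{p^2-1}=\frac23\log2-\frac{\zeta'(2)}{\zeta(2)}.
\]
The coefficient of $r$ is therefore $-2\gamma-\frac43\log2+2\zeta'(2)/\zeta(2)=B+C$.
\end{proof}

\section{Making the prediction explicit}

It remains to average the factors involving the conductor, which is elementary.

\begin{lemma}\label{conductor}
For $1/L\leq|r|\leq\frac1{10}$ we have
\[
2\av{\frac{G_d'}{G_d}(r)}=L+B+O(|r|),\qquad \av{X_d\big(\tfrac12+r\big)}=e^{-Lr}\big(1-Br+O(|r|^2)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi:=\Gamma'/\Gamma$ and
\[
b_d:=2\frac{G_d'}{G_d}(0)-L=\log\frac{16e|d|}X+\psi\Big(\frac14+\frac{\mathfrak a}2\Big).
\]
The gamma function in $G_d$ depends on $d$ only through its sign. So, uniformly in $d$, Taylor's theorem gives $2G_d'(r)/G_d(r)=L+b_d+O(|r|)$ and
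\[
e^{Lr}X_d\big(\tfrac12+r\big)=e^{-b_dr}\big(1+O(|r|^2)\big)=1-b_dr+O\big(|r|^2e^{|b_d|/4}\big).
\]
It is thus enough to show that $\av{b_d}=B+O(X^{-1/2})$ and $\av{e^{|b_d|/4}}\ll1$.

For every $y>0$, the number of odd squarefree integers in $[1,y]$ is
\[
N(y)=\sum_{\substack{k\leq\sqrt y\\ k\text{ odd}}}\mu(k)\Big(\frac y{2k^2}+O(1)\Big)=\frac{4y}{\pi^2}+O(\sqrt y).
\]
Let $f(x)$ be one of $1$, $\log x$ and $x^{\pm1/4}$. Then $\int_0^\infty\sqrt x\,|(wf)'(x)|\,dx<\infty$, and partial summation gives
\[
\sumd f\Big(\frac{|d|}X\Big)=-2\int_0^\infty N(Xx)(wf)'(x)\,dx=\frac{8X}{\pi^2}\int_0^\infty w(x)f(x)\,dx+O(\sqrt X).
\]
Dividing by the case $f=1$, we find that $\av{(|d|/X)^{\pm1/4}}\ll1$, which gives $\av{e^{|b_d|/4}}\ll1$, and that $\av{\log(|d|/X)}=m_w+O(X^{-1/2})$. The two signs of $d$ have equal weight and $\psi(\frac14)+\psi(\frac34)=-2\gamma-6\log2$, so
\[
\av{b_d}=\log(16e)+m_w-\gamma-3\log2+O(X^{-1/2})=B+O(X^{-1/2}).\qedhere
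\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that on the whole line $\Re(s)=1$,
\begin{equation}\label{key}
F(s)=M(s)+O\Big(\frac{|s|^5}{L^2}\Big),\qquad M(s):=1+\frac{e^{-s}}s+\frac BL-\frac2LP\Big(\frac sL\Big)+\frac{Ce^{-s}}L.
\end{equation}
If $|s|\leq L/10$, then Lemmas \ref{logder} and \ref{conductor} apply to $r=s/L$. Since $|e^{-s}|=e^{-1}$ and $|r|\geq1/L$, they give
\begin{align*}
L\cdot F(s)&=L+B-2P(r)+\frac{e^{-s}}r(1-Br)\big(1+(B+C)r\big)+O(|r|)\\
&=L\cdot M(s)+O(|r|),
\end{align*}
which proves \eqref{key} in this range. By \eqref{P} we have $|P(s/L)|\leq-\frac{\zeta'}\zeta(1+\frac2L)\ll L$, so $M(s)\ll1$ on the whole line. In particular, the case $s=1$ just proved shows that $F(1)\ll1$. For $|s|>L/10$, Lemma \ref{positivity} now gives $F(s)-M(s)\ll|s|^3\ll|s|^5L^{-2}$, and the claim follows.

By Lemma \ref{positivity}, \eqref{key} and the rapid decay of $\Phi$, we have $\Dstar=T(M)+O(L^{-2})$. Since $e^{-s}/s=\int_1^\infty e^{-us}du$, it follows from \eqref{inversion} and \eqref{P} that
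\[
T(M)=\widehat\phi(0)+\int_1^\infty\widehat\phi(u)\,du+\frac{B\widehat\phi(0)}L-\frac2L\sum_{\substack{p>2\\ j\geq1}}\frac{\log p}{p^j}\Big(1+\frac1p\Big)^{-1}\widehat\phi\Big(\frac{2j\log p}L\Big)+\frac{C\widehat\phi(1)}L.
\]
These are all the terms of \eqref{formula} except the fourth. As $\widehat\phi(0)-\widehat\phi(x/L)\ll x/L$, that term is itself
\[
\ll\frac1{L^2}\int_0^\infty\frac{xe^{-x/2}}{1-e^{-2x}}\,dx\ll L^{-2},
\]
and the theorem is proved.
\end{proof}

\end{document}
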